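# When is the unit group of an integral group ring an amalgamated product?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let G be a finite group such that U(ℤG) has finite centre. It is known that U(ℤG) either has property (T) or is commensurable with a non-trivial amalgamated product. We determine exactly when U(ℤG) itself is such a product. As a consequence we classify all finite groups G for which U(ℤG) has Serre's property FA. We also show that the higher modular groups are amalgamated products in every dimension.

## 1. Introduction

Throughout, "amalgam" means non-trivial free product with amalgamation. A finite group G is *cut* if U(ℤG) has finite centre. We write SL₁(ℤG) for the group of units that have reduced norm 1 in every simple component of ℚG.

### Previous results

Bächle, Janssens, Jespers, Kiefer and Temmerman [1, Theorem 6.10] proved the following dichotomy. If G is cut, and G is solvable or 5 ∤ |G|, then U(ℤG) either has property (T) or is *commensurable* with an amalgam. Corveleyn, Janssens and Temmerman [4] removed the condition on the prime 5. Their largeness theorem shows that in the second case a subgroup of finite index maps onto a non-abelian free group.

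These results do not say whether U(ℤG) itself splits. In [2], property (T) for U(ℤG) is characterized and necessary conditions for FA are proved, but the characterization of FA is left open. A trichotomy proposed there was disproved by Bächle, Maheshwary and Margolis [3], who found a cut group of order 16 whose unit group has infinite abelianization. It is also known that SL₁(ℤG) is an amalgam if G maps onto S₃ or D₈ [1, Corollary 6.16].

### The groups involved

Let H = (−1,−1)_ℚ, let O ⊂ H be the Hurwitz order, and put P = (1+i)O and ω = (−1+i+j+k)/2. Then P is a two-sided ideal, P² = 2O, O/P = 𝔽₄, and elements of P have even reduced trace. Moreover

O^× = Q₈⋊⟨ω⟩ ≅ SL₂(3), and (O/2O)^× = O^×/±1 ≅ A₄.

We write (a b; c d) for a 2×2 matrix, identify quaternions with scalar matrices, and put δ = diag(1,−1) and σ = (0 1; 1 0). Define

W = {diag(q₁,q₂) ω^m σ^n : q₁,q₂ ∈ Q₈}.

This group has order 384, and there is an epimorphism

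ψ: W → O^×/±1, diag(q₁,q₂) ω^m σ^n ↦ ±q₁q₂ω^m.

It has the following subgroups, where the subscript is the order:

D₈ = ⟨δ,σ⟩, E₁₆ = ⟨δ,σ,i⟩, E₃₂ = ⟨δ,σ,Q₈⟩, E₉₆ = ⟨δ,σ,O^×⟩, M₁₆ = ⟨δ,(0 1; i 0)⟩.

Let Ŝ₅ = ⟨SL₂(5), μ⁻¹(0 2; 1 0)⟩ ≤ GL₂(𝔽₂₅), where μ² = 2. This is the double cover of S₅ that contains SL₂(5) and in which transpositions lift to involutions. Put

𝓛 = {S₃, D₈, M₁₆, E₁₆, C₃×Q₈, E₃₂, E₉₆, Ŝ₅}.

Finally, let K(G) be the intersection of the kernels of all homomorphisms G → SL₂(3), and consider the condition

**(∗)** there is an epimorphism f: G → W with ψf(K(G)) = 1.

### New results

**Theorem A.** *For a finite cut group G the following are equivalent.*

1. *U(ℤG) is an amalgam.*
2. *U(ℤG) does not have property FA.*
3. *G maps onto a group in 𝓛, or G satisfies (∗).*

**Corollary B.** *Let G be any finite group. Then U(ℤG) has FA if and only if G is cut, has no quotient in 𝓛, and does not satisfy (∗). In that case U(ℤG) fails to have property (T) exactly when G maps onto SL₂(3) or W.*

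**Corollary C.**

1. *The groups U(ℤ[SL₂(3)]) and U(ℤW) have FA but not (T). So the word "commensurable" cannot be deleted from the dichotomy of [1].*
2. *SL₁(ℤW) has FA, although U(ℤW) is commensurable with an amalgam. This answers [1, Question 6.13] negatively.*
3. *There is a cut group of order 768 that satisfies (∗) and has no quotient in 𝓛. So (∗) cannot be omitted from Theorem A.*

The other main result of [1] splits the elementary subgroup of the higher modular group SL₊(Γₙ(ℤ)) for all n, and the full group for n ≤ 4. We remove this restriction.

**Theorem D.** *For every n ≥ 2, SL₊(Γₙ(ℤ)) is an amalgam over SL₊(Γₙ₋₁(ℤ)).*

If G is not cut, then U(ℤG) has infinite abelianization [2] and so does not have FA. We do not decide when it is an amalgam in that case.

Our splittings come from families of disjoint hyperplanes. The idea of proving disjointness by congruences is due to Millson [6]; see also Lubotzky [7]. The point here is that suitable congruences hold on the whole unit group. The fixed point results combine strong approximation with Serre's criterion for FA.

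## 2. Preliminaries

Write ζ for a primitive complex cube root of unity, and put θ = 1+2ζ = √−3.

### 2.1. Components

It is standard that G is cut if and only if the field of values of each irreducible character is ℚ or imaginary quadratic. Equivalently, for every g ∈ G, each generator of ⟨g⟩ is conjugate to g or g⁻¹. Quotients of cut groups are cut.

A simple component A = ℚGe is *definite* if it is a totally definite quaternion algebra. We call it *exceptional* if A = M₂(D), where D is ℚ, an imaginary quadratic field, or a definite quaternion algebra over ℚ. We use two results of [2], restated in [1, Theorems 6.5 and 6.7]. For G cut:

- every non-commutative component that is a division algebra is definite;
- U(ℤG) has (T) if and only if ℚG has no exceptional component.

We also use the classical fact that a finite multiplicative group spanning a definite quaternion algebra over ℚ is Q₈, SL₂(3), or dicyclic of order 12. In the first two cases the algebra is H.

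The image U(ℤG)e has finite index in the unit group of the order ℤGe. A group that maps onto an amalgam is an amalgam.

### 2.2. The hyperbolic model

Let A = ℚGe be exceptional. Identify A⊗ℝ with the 2×2 matrices over the reals, the complex numbers or the real quaternions, in such a way that Ge is unitary. The conjugate transpose u ↦ u† is then induced by g ↦ g⁻¹.

Let V be the space of Hermitian matrices. Put τ = ½ Re tr and

h̃ = 2τ(h) − h, ⟨h,h′⟩ = −τ(h′h̃).

For h = (s b; b̄ t) we have ⟨h,h⟩ = |b|² − st. So V is a Lorentz space, and it defines a hyperbolic space of dimension 2, 3 or 5. The group U(ℤG)e acts isometrically by h ↦ uhu†. The kernel of this action is finite, and its image is a lattice by the Borel–Harish-Chandra theorem.

The identity rh̃ + hr̃ = −2⟨h,r⟩ shows that the reflection in r is h ↦ rh̃r/⟨r,r⟩. Consequently:

**(2.1)** If ⟨r,r⟩ = ⟨r′,r′⟩ > 0, then r′r⁻¹ acts as the product of the reflections in r′ and r.

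For 0 ≠ r ∈ V with τ(r) = 0 we have r² = ⟨r,r⟩ > 0. For such r put

c_r(u) = ⟨uru†,r⟩/⟨r,r⟩ = τ(uru†r⁻¹).

**Lemma 2.1.** *Let Γ act linearly and isometrically on a Lorentz space, preserving the associated hyperbolic space. Let r be a vector with ⟨r,r⟩ > 0 whose orbit lies in a ℤ-lattice. Suppose that*

- *|⟨γr,r⟩| ≥ ⟨r,r⟩ for all γ ∈ Γ;*
- *−r ∈ Γr, and Γr ≠ {±r}.*

*Then Γ is an amalgam over the stabilizer of r.*

*Proof.* The hyperplanes (γr)^⊥ form a locally finite family. By the first hypothesis, distinct members of the family are disjoint. Their dual graph is therefore a tree. By the second hypothesis, this tree has more than one edge and Γ is transitive on its oriented edges.

So Γ acts on the barycentric subdivision with a single edge as fundamental domain, and the stabilizer of that edge is the stabilizer of r. Every vertex has valency at least two, so the resulting amalgam [8, I.4] is non-trivial. ∎

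A lattice preserves no hyperplane, so we obtain the following criterion.

**(2.2)** Let ℚGe be exceptional, and let 0 ≠ r ∈ ℤGe be Hermitian with τ(r) = 0. If some g ∈ G conjugates r to −r, and |c_r(u)| ≥ 1 for all u ∈ U(ℤG), then U(ℤG) is an amalgam.

## 3. The splittings

In this section we prove (3) ⇒ (1) of Theorem A. Maps from G to a ring are extended linearly to ℤG.

### 3.1. The quotient S₃

Here U(ℤG) maps onto a subgroup Γ of finite index in GL₂(ℤ) that contains an element of order 3. Recall that GL₂(ℤ) is an amalgam of dihedral groups of orders 8 and 12 over C₂×C₂. In its Bass–Serre tree, an element of order 3 fixes a trivalent vertex v and permutes the three edges at v cyclically.

Hence the image of v in the quotient graph by Γ has valency one. The corresponding edge ε gives a decomposition Γ = Γ_v ∗_{Γ_ε} X with Γ_v ≠ Γ_ε. Also X ≠ Γ_ε, because Γ is infinite and Γ_v is finite.

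### 3.2. The quotient C₃×Q₈

Use the component H⊗ℚ(ζ) ≅ M₂(ℚ(ζ)) and take r = θi. Conjugation by j sends r to −r. If a unit u has image α₀+α₁i+α₂j+α₃k, with α_m ∈ ℤ[ζ], then

c_r(u) = |α₀|² + |α₁|² − |α₂|² − |α₃|² ∈ ℤ.

Under G → Q₈ ⊂ H, the unit u maps to a unit of ℤ+ℤi+ℤj+ℤk, that is, to an element of Q₈. Hence exactly one α_m is non-zero modulo θ. Thus c_r(u) ≡ ±1 (mod 3), and (2.2) applies.

### 3.3. The quotient Ŝ₅

Let ρ: G → Ŝ₅ ≤ GL₂(𝔽₂₅) be the quotient map, and let ε = det ρ: G → {±1}. The two characters of degree 2 of SL₂(5) are symplectic and Galois conjugate, and Ŝ₅ interchanges them. So they induce to an irreducible, rational-valued, symplectic character χ of degree 4. By the Brauer–Speiser theorem its Schur index is 2, so its component is exceptional.

The character χ vanishes outside SL₂(5). On elements of SL₂(5) of orders 1, 2, 3, 4, 5, 6, 10 it takes the values 4, −4, −2, 0, −1, 2, 1. Therefore

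χ ≡ tr ρ + tr(ερ) (mod 5). (3.1)

Let r be the image of 1+2(g₀+g₀⁻¹), where g₀ ∈ SL₂(5) has order 5. It acts as √5 and −√5 on the two constituents of the restriction to SL₂(5). Hence grg⁻¹ = ε(g)r for all g ∈ G. For u = Σu_g g it follows that

4c_r(u) = χ(uu^♯), where u^♯ = Σ ε(g)u_g g⁻¹.

The integer χ(uu^♯) = Σ_{g,h} u_g u_h ε(h)χ(gh⁻¹) is even. Indeed, the diagonal terms are divisible by 4, and the terms for (g,h) and (h,g) are equal.

Wall's theorem [10] states that the torsion subgroup of K₁(ℤG) is {±1}×G^{ab}×SK₁(ℤG). As G is cut, K₁(ℤG) is finite. Hence U(ℤG) = ±G·SL₁(ℤG). Since c_r(±gu) = ε(g)c_r(u), we may assume that u ∈ SL₁(ℤG).

Then u has determinant 1 in every representation of G in characteristic 0. The same holds in characteristic 5, because the decomposition map on Grothendieck groups is surjective [9, Theorem 33]. In both ρ and ερ, the image of u^♯ is the adjugate of the image of u. So uu^♯ maps to the identity in both, and (3.1) gives χ(uu^♯) ≡ 4 (mod 5).

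Thus 4c_r(u) ≡ 4 (mod 10). In particular |c_r(u)| ≥ 1, and (2.2) applies.

### 3.4. The remaining five quotients, and condition (∗)

Let f: G → W be a homomorphism, and put φ = ψf: G → (O/2O)^×. Define κ: G → ⟨ω⟩ by requiring that the non-zero entries of f(g) be congruent to κ(g) modulo P.

For q₁,q₂ ∈ Q₈ we have (q₁−1)(q₂−1) ∈ P², that is, q₁q₂ ≡ q₁+q₂−1 (mod 2O). Hence

(sum of the entries of f(g)) ≡ φ(g) + κ(g) (mod 2O). (3.2)

**Lemma 3.1.** *Suppose that f(G) is one of D₈, M₁₆, E₁₆, E₃₂, E₉₆, or that f is as in (∗). Then there are homomorphisms φ₁,…,φ_m: G → O^× (m ≥ 0) such that, for all g ∈ G,*

φ_l(g) ≡ κ(g) (mod P), and φ(g) − κ(g) ≡ Σ_l (φ_l(g) − κ(g)) (mod 2O). (3.3)

*Proof.* If f(G) ≤ E₉₆, then φ = κ and we take m = 0. For M₁₆ take m = 1, with φ₁ induced by δ ↦ 1 and (0 1; i 0) ↦ i.

Now let f be as in (∗). Then φ and κ factor through F = G/K(G), which embeds in some power (O^×)ⁿ. Write F = Q⋊T, where Q = F∩Q₈ⁿ and T is a Sylow 3-subgroup. Since φ is onto A₄, we can choose T with φ(T) = ⟨ω⟩. Then φ = κ on T. After conjugating the coordinates, we may assume T ≤ ⟨ω⟩ⁿ.

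The group A₄ has trivial centre, so φ kills F∩{±1}ⁿ. Thus φ|_Q is a T-equivariant map from a submodule of (Q₈/±1)ⁿ to the irreducible module Q₈/±1, on which T acts through κ. By Maschke's theorem it extends equivariantly to (Q₈/±1)ⁿ. The extension is a product of equivariant maps λ_l defined on the individual coordinates.

Each non-trivial λ_l is bijective. It therefore extends to an automorphism of A₄ that sends the l-th coordinate of each t ∈ T to κ(t). Every automorphism of A₄ lifts to O^×. Let φ_l be the l-th coordinate map followed by such a lift.

Then φ_l = κ on T. For q ∈ Q we have φ(q) = ±∏φ_l(q), and so φ(q)−1 ≡ Σ(φ_l(q)−1) modulo 2O. Multiplying on the right by κ(t) gives (3.3) for g = qt. ∎

In each case of the lemma, f(G) spans M₂(ℚ), M₂(ℚ(i)) or M₂(H). It contains r = δ, and it contains an antidiagonal matrix, which conjugates δ to −δ. By (2.2), it suffices to prove that **c_δ(u) is an odd integer for every u ∈ U(ℤG).**

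Write u = u₀+u₁, where u₀ is supported on the elements with diagonal image and u₁ on the others. The map u₀+u₁ ↦ u₀−u₁ is a ring automorphism of ℤG. So for any homomorphism η: G → O^×, both η(u₀)+η(u₁) and η(u₀)−η(u₁) have norm 1. Hence

|η(u₀)|² + |η(u₁)|² = 1.

It follows that one of η(u₀), η(u₁) is zero and the other is a unit.

Multiplying u by an element of G changes c_δ(u) only by a sign, so we may assume κ(u₁) = 0. Then φ_l(u₁) ∈ P, which forces φ_l(u₁) = 0. By (3.3), φ(u₁) = 0 in O/2O. Writing f(u) = (a b; c d) and using (3.2), we obtain

a ≡ d (mod P), b,c ∈ P, b ≡ c (mod 2O).

The upper right entry of f(u)δf(u)† is therefore

ac̄ − bd̄ ≡ ab̄ − bā = 2ab̄ − trd(ab̄) ≡ 0 (mod 2O).

Let s,t ∈ ℤ be the diagonal entries of this matrix. Since ⟨δ,δ⟩ = 1, we have st = |ac̄−bd̄|² − 1 ≡ −1 (mod 4). So c_δ(u) = (s−t)/2 is odd.

This completes the proof of (3) ⇒ (1).

## 4. Three lemmas

### 4.1. Reduction to exceptional components

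**Lemma 4.1.** *Let G be cut, and let U have finite index in U(ℤG). If Ue has FA for every exceptional component ℚGe, then U has FA.*

*Proof.* By §2.1, a non-exceptional component becomes, over ℝ, a matrix algebra of size 1 or of size at least 3 over a real division algebra. In the first case Ue is finite. In the second it has (T), and hence FA [17]. So Ue has FA for every e.

Suppose that U acts on a tree, without inversions and without a fixed point. The groups N_e = {u ∈ U : u(1−e) = 1−e} are finitely generated normal subgroups. They commute with each other, and their product has finite index in U. Hence some N = N_e has no fixed point. Being finitely generated, N contains hyperbolic elements, and the union of their axes is a U-invariant subtree T′.

The kernel L of U → Ue centralizes N. So L preserves each of these axes and acts on it by translations. If all these translations are trivial, then Ue acts on T′ without a fixed point, which is a contradiction.

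Otherwise L contains a hyperbolic element, T′ is its axis, and both L and N act on this line by translations. The orientation character ε of the line then factors through Ue. Identify N with a normal subgroup of finite index in Ue. Its translation homomorphism is a non-zero element of

H¹(N,ℚ_ε)^{Ue} = H¹(Ue,ℚ_ε).

After clearing denominators, this class defines an action of Ue on a simplicial line without a fixed point. This is again a contradiction. ∎

### 4.2. Lifting units

Fix an exceptional component A = ℚGe and put Λ = ℤGe. Let J be the ideal of those elements of ℤG that vanish in all definite components, and put I = Je. A subscript p denotes the tensor product with ℤ_p.

**Lemma 4.2.** *Let x ∈ A. Suppose that, for every prime p, x lies in the group generated by the commutators [v,w] with v ∈ Λ_p^× and w ∈ Λ_p^× ∩ (1+I_p). Then x ∈ SL₁(ℤG)e.*

*Proof.* Write ℚG = A×A′×B, where A′ is the product of the definite components. Units lift along surjections of ℤ_p-orders. So v lifts to a unit of ℤ_pG, and w lifts to a unit of ℤ_pG whose A′-component is 1. Taking products of commutators gives, for each p, an element (x,1,y_p) ∈ ℤ_pG with y_p ∈ SL₁(B⊗ℚ_p).

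The algebra B has no definite factor. By strong approximation [11, Theorem 7.12], SL₁(B) is dense in its group of finite adelic points. Since ℤG∩B is a full lattice in B, there is y ∈ SL₁(B) with y − y_p ∈ (ℤG∩B)_p for all p. Then (x,1,y) lies in ℤ_pG for all p, and hence in ℤG. It has reduced norm 1, so it is a unit. ∎

At the prime 2 we shall check the hypothesis as follows.

**(4.1)** Let a,b ∈ Λ₂^× have order 3 and be congruent modulo a topologically nilpotent ideal contained in I₂. Then w = (1+ab⁻¹+a²b⁻²)/3 is a unit in 1+I₂, and aw = wb. Hence ab⁻¹ = wbw⁻¹b⁻¹.

### 4.3. The components that remain

The finite groups spanning an exceptional algebra are tabulated in [5] and [2]. We give a direct proof of the part we need.

**Lemma 4.3.** *Let G be a cut group with no quotient in 𝓛. Suppose that G ≤ A^× spans an exceptional algebra A over ℚ. Then, up to isomorphism, one of the following holds:*

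- **(S)** *A = H⊗ℚ(ζ) and ⟨Q₈,ζω⟩ ≤ G ≤ ⟨ζ⟩×O^×;*
- **(W)** *A = M₂(H) and G = W.*

*Proof.* First let A = M₂(D) with D a field. The centre Z of G is cyclic of order dividing 4 or 6. The non-cyclic group G/Z ≤ PGL₂(ℂ) is cut and has no quotient S₃ or D₈. So it is C₂×C₂ or A₄.

If G/Z = C₂×C₂, then G is the direct product of a group of order 1 or 3 with one of D₈, Q₈, M₁₆, E₁₆. Since Q₈ alone spans a division algebra, G has a quotient in 𝓛, contrary to the hypothesis.

If G/Z = A₄, we may assume that Q₈ ≤ G ≤ ℂ^×·O^× inside GL₂(ℂ). There are no elements of order 9 in GL₂(D), so G = ZQ₈⟨t⟩ with t ∈ ω⟨ζ⟩. If |Z| = 4, then twisting by a linear character of A₄ gives an irreducible character that takes both values 2√−1 and −ζ. This is impossible for a cut group. Hence G ≤ ⟨ζ⟩×O^×. Also G ≠ O^×, since O^× spans a division algebra. After replacing ζ by ζ⁻¹ if necessary, we obtain (S).

Now let D be a quaternion algebra. Then G has a faithful, irreducible, rational-valued, symplectic character χ of degree 4. In particular Z(G) ≤ {±1}, and G has no element of order 9. By Schur's bound for linear groups with rational traces [15], |G| divides 2⁷·3²·5.

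*Step 1: G has no quasisimple subnormal subgroup L.* By the order bound, such an L is normal and covers A₅ or A₆. The character tables [14] leave two possibilities. Either χ|_L is irreducible and L is SL₂(5) or SL₂(9), or χ|_L is the sum of the two characters of degree 2 of L = SL₂(5). The centralizer of L in A is ℚ or ℚ(√5), so C_G(L) = {±1}. Also G ≠ L, because A₅ and A₆ are not cut.

In the first case G/±1 is S₅ or S₆, and χ takes a value ±√3 or ±√−3 on an element above an odd permutation of order 6 [14]. This contradicts rationality. In the second case G is one of the two double covers of S₅ that contain SL₂(5). One is Ŝ₅ ∈ 𝓛. The other has a character value √3, so it is not cut.

*Step 2: O_p(G) = 1 for odd p.* A normal subgroup of order 3 is non-central, and it is complemented by Gaschütz's theorem. It would therefore give a quotient S₃. So a non-trivial N = O_p(G) is either C₅, or C₃² with irreducible G-action.

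In both cases χ|_N is a sum of four distinct linear characters λ, λ⁻¹, ν, ν⁻¹. Hence C = C_G(N) lies in the algebra spanned by N, which is ℚ(ζ₅) or ℚ(ζ)×ℚ(ζ).

The group G/C permutes the four characters faithfully and transitively, and it preserves the inverse pairs. So it is D₈, C₂×C₂ or C₄. The first is in 𝓛. The second cannot act faithfully and irreducibly on N. So G/C = ⟨gC⟩ has order 4.

The element g² preserves the two symplectic planes belonging to λ^{±1} and ν^{±1}, and it interchanges the two eigenlines in each plane. Thus g⁴ = −1. Therefore G/N ≅ ⟨O₂(C),g⟩ is C₈ or M₁₆. The first is not cut, and the second is in 𝓛.

By Steps 1 and 2, Q = O₂(G) is the generalized Fitting subgroup of G. In particular C_G(Q) ≤ Q.

*Step 3: G has a non-cyclic abelian normal subgroup.* Suppose that it does not. Then G is not a 2-group, since otherwise it would have a cyclic subgroup of index at most 2 [13, Theorem 5.4.10], contradicting χ(1) = 4. A normal cyclic subgroup of order 8 would span ℚ(ζ₈) and be self-centralizing, which would make G a 2-group. So there is no such subgroup.

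All characteristic abelian subgroups of Q are therefore cyclic of order at most 4. By P. Hall's theorem [13, Theorem 5.4.9], Q is a central product of a cyclic group of order at most 4 with a group E that is extraspecial or trivial. The non-trivial group G/Q embeds in Out(Q), and O₂(G/Q) = 1.

If |E| ≤ 8, then Out(Q) embeds in S₃×C₂, so G/Q = C₃. Then χ|_Q is irreducible, which is impossible because |Q| ≤ 16.

Hence |E| = 32 and χ|_E is irreducible and symplectic, so Q = E ≅ E₃₂. This group has five pairs ±γ₁,…,±γ₅ of non-central involutions. They anticommute, G/Q permutes the pairs faithfully, and the elements 1, γ_a, γ_aγ_b (a<b) form a basis of A.

Suppose that g ∈ G induces the 4-cycle (1234). After multiplying g by γ₁ if necessary, g commutes with γ₅. Conjugation by g then has trace 2 on A. So χ(g)² = 2, which is a contradiction.

Thus G/Q is a non-trivial subgroup of S₅ with no 4-cycle and with O₂(G/Q) = 1. So it is C₃, C₅, S₃, D₁₀ or A₅. The hypotheses leave only C₃, and then G ≅ E₉₆ ∈ 𝓛. This contradiction proves Step 3.

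*Step 4: G = W.* A non-cyclic abelian normal subgroup spans a commutative semisimple algebra that is not a field. This algebra has exactly two primitive idempotents, and G interchanges them. So G is monomial over D, and its diagonal subgroup G₀ spans D×D. Since O₃(G) = 1, the projections of G₀ to the two factors are Q₈ or SL₂(3). After conjugation, D = H and G ≤ X≀C₂, where X is Q₈ or O^× and both projections are onto X.

Suppose that X = Q₈. The group (Q₈/±1)≀C₂ embeds in D₈×D₈. Since G has no quotient D₈, the image of G in this group is abelian. As G₀ spans H×H, it follows that G₀ = {diag(q,±q) : q ∈ Q₈}. Thus G = ⟨G₀,(0 1; c 0)⟩ for some c ∈ Q₈. If c = ±1, then G = E₃₂. Otherwise G/⟨c⟩ ≅ D₈. Both cases are excluded.

So X = O^×. Under O^×≀C₂ → C₃≀C₂ → S₃, the image of G is a proper subgroup containing an involution. After conjugation we therefore have G ≤ W, and by Sylow's theorem we may assume ω ∈ G.

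The image of G∩Q₈² in (Q₈/±1)² = 𝔽₄² is a non-zero 𝔽₄-subspace that is stable under interchanging the coordinates. So it is the diagonal or the whole space. If it is the diagonal, then G₀ = ⟨δ,O^×⟩. Since N_W(⟨ω⟩) = ⟨ω⟩×D₈, the Frattini argument then gives G = E₉₆, which is excluded. So the image is the whole space, and G = W. ∎

## 5. Fixed points

In this section G is cut, has no quotient in 𝓛, and does not satisfy (∗). Since G has no quotient S₃, every definite component comes from a homomorphism G → O^× ⊂ H. Let A = ℚGe be exceptional, and let Λ and I be as in §4.2. By Lemma 4.3, Ge is of type (W) or (S).

We use the following standard facts.

- **Serre's criterion** [8, I.6.5]. Suppose that a group acting on a tree is generated by finitely many elements s_a, and that every s_a and every s_as_b has a fixed point. Then the group has a fixed point.
- Property FA passes to overgroups of finite index and to extensions with finite kernel [8, I.6.3].
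- Consider the following two simply laced Coxeter diagrams: the star with five leaves, and the complete graph on four nodes with one edge removed. Both are hyperbolic [12, §§6.8–6.9]. Deleting a node leaves A₁⁵ or affine D₄ in the first, and A₃ or affine A₂ in the second. So their Coxeter groups are lattices in hyperbolic space of dimension 5 and 3, respectively.

### 5.1. Type (W)

**Proposition 5.1.** *In type (W), both SL₁(ℤG)e and U(ℤG)e have FA.*

*Proof.* **The ideal I.** Let f: G → W be the projection. Since (∗) fails, the normal subgroup f(K(G)) has non-trivial image in A₄, and this image contains Q₈/±1. Taking commutators with ω shows that f(K(G))∩Q₈² maps onto Q₈/±1 under ψ.

The image of f(K(G))∩Q₈² in 𝔽₄² is therefore a subspace that is stable under interchanging the coordinates and is not contained in the diagonal. So it is all of 𝔽₄², and f(K(G)) contains Q₈².

Now g−1 ∈ J for every g ∈ K(G). Hence I contains diag(q−1,0) for every q ∈ Q₈. The elements q−1 span P. Multiplying by σ on either side gives

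M₂(P) ⊂ I.

**A lattice with FA.** Put π = j−k and

α₁ = ω, α₂ = (−1+i−j−k)/2, α₃ = (−1−i+j−k)/2, α₄ = (−1−i−j+k)/2.

These units are pairwise orthogonal, and they are congruent to ω modulo P. Write h(s,b,t) = (s b; b̄ t), and set

r₀ = h(0,π,0), r_m = h(0,α_mπ,0) for m = 1,2,3,

r₄ = h(2,α₄π,0), r₅ = h(0,α₄π,2).

All six vectors satisfy ⟨r,r⟩ = 2. Moreover ⟨r₀,r_m⟩ = −1 and ⟨r_m,r_n⟩ = 0 for distinct m,n ≥ 1. So their reflections generate the Coxeter group of the star.

By (2.1), the elements a_m = r_m r₀⁻¹ generate its rotation subgroup. Explicitly,

a₁ = ω, a₂ = α₂, a₃ = diag(α₃,α₄), a₄ = (α₄ π; 0 α₃), a₅ = (α₄ 0; −π α₃).

Each satisfies a_m + a_m⁻¹ = ⟨r_m,r₀⟩ = −1, so it has order 3. Each is congruent to ω modulo M₂(P).

Let Δ be the group generated by the elements ω^l(a_mω⁻¹)ω^{−l}, for 0 ≤ l ≤ 2 and 2 ≤ m ≤ 5. It has index at most 3 in ⟨a₁,…,a₅⟩, so it acts as a lattice. Any two of its generators lie in a group ⟨a₁,a_m,a_n⟩. Such a group is finite, because it acts through a Weyl group of type D₄. By Serre's criterion, Δ has FA.

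**Lifting.** We apply Lemma 4.2 to a_mω⁻¹. At p = 2 the hypothesis follows from (4.1). For odd p we have I_p = Λ_p ≅ M₄(ℤ_p), and the hypothesis holds because SL₄(ℤ_p) is perfect. So a_mω⁻¹ ∈ SL₁(ℤG)e.

The group SL₁(ℤG)e is normalized by ω, so it contains Δ. Since Δ acts as a lattice, it has finite index in both SL₁(ℤG)e and U(ℤG)e. ∎

### 5.2. Type (S)

**Proposition 5.2.** *In type (S), U(ℤG)e has FA.*

*Proof.* Put R = O⊗ℤ[ζ], which contains Λ. Put y = ω and z = iωi⁻¹ = (−1+i−j−k)/2.

**The ideal I.** Let Ḡ be the image of G in the product of A and all the definite components. It embeds in ⟨ζ⟩×(O^×)ⁿ for some n. Choose t ∈ Ḡ of order 3 above ζy, and a conjugate t′ of t above ζz.

Any two conjugate elements of order 3 in SL₂(3) satisfy the braid relation. Checking in each coordinate gives tt′t = t′tt′. It is classical that ⟨a,b | a³ = 1, aba = bab⟩ ≅ SL₂(3) [18]. Hence S = ⟨t,t′⟩ maps isomorphically onto ⟨Q₈,ζω⟩. We write S = Q₈⋊⟨t⟩ accordingly.

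The augmentation ideal of ℤQ₈ maps onto P ⊂ H. Given ξ ∈ P, choose β₀ and β₁ in this ideal with images −ξ and ξω⁻¹. Consider the element β₀+β₁t ∈ ℤS.

In a definite component, S either kills Q₈ or acts faithfully. In the faithful case, up to an automorphism of H, it acts by the identity on Q₈ and by t ↦ ω. In both cases β₀+β₁t maps to zero. Its image in A is (ζ−1)ξ.

Thus (ζ−1)P ⊂ I. Multiplying by ζω ∈ Λ also gives ζ(ζ−1)P ⊂ I. Therefore

θPR ⊂ I. (5.1)

**A lattice with FA.** Put

x = (−1−3i+θj−θk)/2 = 1 + θ((1+i+j−k)/2 + ζ(1+i)) ∈ 1+θR.

The elements x, y, z have reduced norm 1. The elements x, y, z, yx⁻¹ and zx⁻¹ have reduced trace −1, so they have order 3. The element yz⁻¹ has reduced trace 0.

On A, the involution † is quaternion conjugation combined with complex conjugation. For Hermitian h we have ⟨h,h⟩ = −nrd(h). Put r = θ(j−k). Conjugation by r fixes j−k and negates i and j+k. Hence r⁻¹ar = a† for a = x, y, z. So r, xr, yr and zr are Hermitian, and

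⟨ar,br⟩ = 3 trd(ab⁻¹) for a,b ∈ {1,x,y,z}.

This is three times the Cartan matrix of the complete graph on four nodes with one edge removed. By (2.1), ⟨x,y,z⟩ acts as a lattice.

For m ∈ ℤ/3 put y_m = x^m y x^{−m} and z_m = x^m z x^{−m}. These six elements generate a subgroup Δ of index at most 3 in ⟨x,y,z⟩. We claim that Δ has FA.

The relations (yx⁻¹)³ = (zx⁻¹)³ = 1 give

y₀y₂y₁ = z₀z₂z₁ = 1.

So any two of the y_m generate Y = ⟨y₀,y₁,y₂⟩, and Y has FA by Serre's criterion. The same holds for Z = ⟨z₀,z₁,z₂⟩.

Let Δ act on a tree, and suppose that the fixed subtrees of Y and Z are disjoint. Choose an edge ε on the shortest path joining them. Each group ⟨y_m,z_m⟩ is conjugate to O^×, so it is finite. Thus Fix(y_m) ∪ Fix(z_m) is connected, and it must contain ε.

So for each of the three values of m, either y_m or z_m fixes ε. Hence ε is fixed by two of the y_m or by two of the z_m. It is then fixed by Y or by Z, contrary to the choice of ε. This proves the claim.

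**Lifting.** We apply Lemma 4.2 to y_my⁻¹. For odd p, (5.1) shows that x and x⁻¹ = x² lie in 1+I_p, and y_my⁻¹ is the commutator of x^m and ζy ∈ Ge.

For p = 2, (5.1) gives PR₂ ⊂ I₂. The ring R/PR is commutative, so ζy_m ≡ ζy modulo PR. Hence (4.1) applies.

Thus y_my⁻¹ lies in U(ℤG)e, and therefore so does ζy_m. In the same way ζz_m ∈ U(ℤG)e. The scalar ζ acts trivially on hyperbolic space. So the image of U(ℤG)e in the isometry group contains the image of Δ, which is a lattice with FA. Hence U(ℤG)e has FA. ∎

## 6. Proofs of Theorem A and its corollaries

**Theorem A.** Section 3 proves (3) ⇒ (1). An amalgam does not have FA, so (1) ⇒ (2). If (3) fails, then Lemma 4.3 and Propositions 5.1 and 5.2 show that U(ℤG)e has FA for every exceptional component. By Lemma 4.1, U(ℤG) has FA. So (2) ⇒ (3). ∎

**Corollary B.** If U(ℤG) has FA, then G is cut [2]. So the first assertion follows from Theorem A. For such G, Lemma 4.3 shows that an exceptional component gives a quotient SL₂(3) or W. Conversely, each of these two groups has an exceptional component. The second assertion now follows from the criterion for (T) in §2.1. ∎

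**Corollary C.** We first show that Q₈² ≤ K(W). A homomorphism W → O^× sends σ to ±1. So the two commuting factors of Q₈² have the same image, which is therefore an abelian, and hence cyclic, 2-group. The image of ω normalizes this group, so it centralizes it. Since [Q₈,ω] = Q₈, the group is trivial.

Thus W does not map onto SL₂(3) and does not satisfy (∗). Note also that W^{ab} = C₆.

Now put

W̃ = {(w,a) ∈ W×O^× : ψ(w) = ±a}.

This is a central extension of W by C₂. It has order 768 and satisfies (∗) by construction.

The group W̃ is cut. Indeed, its 2-elements have order at most 8, and (δ,1) conjugates each element of order 8 to its fifth power. Every other element is conjugate into the centralizer of (ω,ω), which is the cut group C₃×D₈×C₂.

If W̃ mapped onto C₂×C₂, then its central subgroup C₂ would survive in that quotient, because W^{ab} = C₆. The extension would then split, and W would map onto SL₂(3). So W̃ has no quotient C₂×C₂. It also has a normal Sylow 2-subgroup. Every group in 𝓛 either maps onto C₂×C₂ or has a non-normal Sylow 2-subgroup. Hence W̃ has no quotient in 𝓛, which proves (3).

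It follows that W is cut and has no quotient in 𝓛. The same is clear for SL₂(3), which is too small to satisfy (∗). So Corollary B gives (1).

All exceptional components of ℚW are of type (W), and SL₁(ℤW) has finite index in U(ℤW). By Proposition 5.1 and Lemma 4.1, SL₁(ℤW) has FA. On the other hand, W is solvable and cut, and U(ℤW) does not have (T). So U(ℤW) is commensurable with an amalgam by [1, Theorem 6.10]. This proves (2). ∎

## 7. Proof of Theorem D

We use the notation of [1, §2.3]. The Clifford algebra Cₙ has anticommuting generators i₁,…,iₙ₋₁ of square −1, and Vⁿ is the span of 1,i₁,…,iₙ₋₁. The grade involution, the reversal and their composite are written a′, a\* and ā. The group Γₙ(ℝ) is generated by the non-zero elements of Vⁿ(ℝ).

The group Gₙ = SL₊(Γₙ(ℤ)) consists of the matrices g = (a b; c d) with entries in Cₙ(ℤ) ∩ (Γₙ(ℝ)∪{0}) such that ad\* − bc\* = 1 and ab\*, cd\*, c\*a, d\*b ∈ Vⁿ.

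We use three standard facts [16].

- The inverse of g is (d\* −b\*; −c\* a\*).
- Put g† = (ā c̄; b̄ d̄). Then h ↦ ghg† is an isometric action on the Lorentz space of matrices h = (s v; v̄ t), where s,t ∈ ℝ, v ∈ Vⁿ(ℝ) and ⟨h,h⟩ = |v|² − st. It preserves the hyperbolic space.
- The maps v ↦ av(a′)⁻¹ define a surjection Γₙ(ℝ) → SO(Vⁿ) with kernel ℝ^×.

Put x = iₙ₋₁ and r = (0 x; −x 0). The orbit of r consists of integral matrices. The number ⟨grg†,r⟩ is the coefficient of x in axd̄ − bxc̄.

The ring Cₙ(ℤ)/2 is commutative, and all three involutions act trivially on it. Therefore

axd̄ − bxc̄ ≡ x(ad\* − bc\*) = x (mod 2).

So ⟨grg†,r⟩ is an odd integer, while ⟨r,r⟩ = 1. The matrix diag(x,−x) ∈ Gₙ sends r to −r. The matrix (1 x; 0 1) ∈ Gₙ sends r to a vector different from ±r. By Lemma 2.1, Gₙ is an amalgam over the stabilizer of r.

It remains to identify this stabilizer. We have (g†)⁻¹ = (d′ −c′; −b′ a′). So the equation gr = r(g†)⁻¹ says that mx = xm′ for each entry m of g. Checking on monomials shows that this holds exactly when m ∈ Cₙ₋₁.

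A non-zero such entry m ∈ Γₙ(ℝ) induces a rotation of Vⁿ that fixes x. That rotation is also induced by an element of Γₙ₋₁(ℝ), so m ∈ Γₙ₋₁(ℝ). Hence the stabilizer of r is exactly Gₙ₋₁. ∎
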